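# Exact scaling laws for the electrical and thermal resistivity at the ferromagnetic quantum critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the low-temperature kinetic equation of a three-dimensional metal at a ferromagnetic quantum critical point, including impurities, vertex corrections and the drag of the spin fluctuations. The leading part of the collision operator is diagonalized by Legendre polynomials, and its eigenvalues are harmonic numbers. For a Fermi surface with any number of strictly convex sheets, we obtain the resistivity as a function of $\tau T^{5/3}$, where $\tau$ is the impurity time, without assuming $\Delta\rho\ll\rho_0$. We find a necessary and sufficient condition for the $T^{5/3}$ term to be present. For a compensated metal with two spherical sheets, its amplitude is proportional to the $5/3$ power of the $T\ln T$ coefficient of the specific heat, with a universal constant. The thermal conductivity is given by an explicit series for any $\tau$.

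## I. Introduction

Metals near a ferromagnetic quantum critical point (QCP) depart from Fermi liquid behavior in both their thermodynamics and their transport. At the critical concentration, Ni$_x$Pd$_{1-x}$ has a specific heat $C\propto T\ln(1/T)$ and a resistivity $\Delta\rho=\rho-\rho_0\propto T^{5/3}$ [1]. In ZrZn$_2$ the same power is accompanied by a thermal resistivity linear in $T$ [2].

These exponents follow from spin-fluctuation theory [3–5]. Bodea, Crisan, Grosu and Tifrea [6] obtained the laws for Ni$_x$Pd$_{1-x}$ from a model of electrons polarized by local moments. They identified the resistivity with a one-loop self-energy. This leaves the amplitude undetermined, and it ignores that the fluctuations return their momentum to the electrons.

Maslov, Yudson and Chubukov showed that momentum conservation is essential [7]. For a general Fermi surface they found the resistivity to first order in the collision integral, and its saturation value when collisions dominate. They solved the intermediate regime for two parabolic bands, and noted that the leading term vanishes for a single quadratic or isotropic band. Wang and Berg studied compensation and umklapp scattering at a two-dimensional nematic QCP [8].

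Exact solutions of the kinetic equation are known for Fermi liquids [9], including compensated [10] and nearly critical ones [11], and at low temperature for scattering by phonons and magnons [12]. The solution in Ref. [11] uses a static interaction and is extended to the critical regime only qualitatively. With Landau damping, the heat transport equation has been treated variationally and numerically [13,14]. The low-temperature correction to the Lorenz ratio is discussed in Ref. [15].

In this work we solve the kinetic equation in the critical regime. We first diagonalize the part that relaxes energy. We then use this spectrum to determine the resistivity of an anisotropic multiband metal between the two limits of Ref. [7], Eqs. (19) and (20), and the thermal conductivity, Eq. (26). The kinetic equation is our starting point. Within it, the results are shown to be asymptotically exact by upper and lower bounds that converge to each other.

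## II. Model

We set $\hbar=k_B=1$. The electron spin couples with strength $g_{\bf k}$ to an $n$-component field ($n=3$ for an isotropic magnet) with the propagator [5,6]

$$\chi({\bf q},\omega)=\frac{1}{\delta+aq^2-i\omega/[\Gamma(\hat{\bf q})q]},\qquad q<q_c. \tag{1}$$

We assume only that $\delta\ge0$ and $\delta/T^{2/3}\to0$ as $T\to0$. This holds at the QCP, where $\delta\propto T^{4/3}$ [5,6].

The Fermi surface is symmetric under ${\bf k}\to-{\bf k}$. It consists of finitely many smooth closed sheets of positive Gaussian curvature, electron-like or hole-like, with velocity ${\bf v}\neq0$. The coupling $g_{\bf k}$ and the impurity time $\tau_{\bf k}=\tau\eta_{\bf k}$ are smooth, positive and even. We keep $\eta_{\bf k}$ fixed and vary $\tau$. The fixed cutoff $q_c$ is small compared with the radii of curvature and the distances between sheets. Electrons on different sheets can therefore collide, but each stays on its own sheet.

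With the density of states $d\mu=dS/(4\pi^3|{\bf v}|)$, the Landau damping is

$$\frac1{\Gamma(\hat{\bf q})}=\pi\int d\mu\,g^2\,\delta_D({\bf v}\cdot\hat{\bf q}), \tag{2}$$

where $\delta_D$ is the Dirac function. The integral runs over the *shadow curves* ${\bf v}\cdot\hat{\bf q}=0$, one on each sheet. We write $\langle\cdot\rangle_{\hat{\bf q}}$ and ${\rm Var}_{\hat{\bf q}}$ for the mean and variance with the normalized weight in Eq. (2). An overbar denotes the average over $\hat{\bf q}$.

We use the kinetic equation with momenta on the Fermi surface. In the Eliashberg approximation it does not require sharp quasiparticles [16,7]. The deviation from equilibrium is $-(\partial n_F/\partial\varepsilon)\varphi({\bf k},\xi)$, with $\xi=\varepsilon/T$. We introduce

$$u=\tanh\frac\xi2,\qquad(\varphi,\psi)=\int d\mu\int_{-1}^1\frac{du}2\,\varphi\psi,\qquad\|\varphi\|^2=(\varphi,\varphi). \tag{3}$$

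A transition $({\bf k},\xi)\to({\bf k}',\xi')$ transfers momentum ${\bf q}={\bf k}'-{\bf k}$ and energy $\omega=Ty$, where $y=\xi'-\xi$. Its statistical factor is

$$|n_B(\omega)+n_F(\varepsilon')|\,d\xi'=\frac{\cosh(\xi/2)\,d\xi'}{2\cosh(\xi'/2)\,|\sinh(y/2)|}=\frac{du'}{|u-u'|}. \tag{4}$$

The golden rule then gives the linearized collision operator and its quadratic form $Q[\varphi]=(\varphi,\mathcal L\varphi)$:

$$\mathcal L\varphi=nT\int d\mu'\,gg'\int\frac{du'}{|u-u'|}\,|{\rm Im}\chi|\,(\varphi-\varphi'+\Phi), \tag{5}$$

$$Q[\varphi]=\frac{nT}4\iint d\mu\,d\mu'\,gg'\iint\frac{du\,du'}{|u-u'|}\,|{\rm Im}\chi|\,(\varphi'-\varphi-\Phi)^2. \tag{6}$$

Here $\Phi({\bf q},\omega)$ is the deviation of the fluctuations from equilibrium. In a steady state it equals the weighted mean of $\varphi'-\varphi$ over all transitions with the given ${\bf q}$ and $\omega$. Equation (6) then conserves energy and momentum, and at small $q$ it is the two-particle collision integral of Ref. [7]. Setting $\Phi=0$ would hold the fluctuations in equilibrium.

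The conductivities along a principal axis $x$ follow from the variational principle [17]

$$\sigma=e^2\Lambda[v_x],\qquad\kappa=T\Lambda[\xi v_x],\qquad\Lambda[X]=\max_\varphi\big\{2(X,\varphi)-(\varphi,\varphi/\tau_{\bf k})-Q[\varphi]\big\}. \tag{7}$$

Since $\mathcal L$ preserves the parities in $\xi$ and in ${\bf k}$, there is no thermoelectric term.

The substitutions $(\xi,\xi')\to(-\xi',-\xi)$ and $({\bf k},{\bf k}')\to(-{\bf k}',-{\bf k})$ each preserve ${\bf q}$, $\omega$ and the weight in Eq. (6). This has two consequences.

(a) If $\varphi$ is odd in both $\xi$ and ${\bf k}$, the combined substitution reverses the sign of $\varphi'-\varphi$. Hence $\Phi=0$.

(b) If $\varphi=A({\bf k})P(u)$ with $P$ even and bounded, the first substitution shows that $P(u)$ and $P(u')$ have the same mean. Hence $\Phi$ is proportional to the mean of $A({\bf k}')-A({\bf k})$, which is $O(q)$ for smooth $A$.

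## III. Specific heat, resistivity and thermal conductivity

*Specific heat.* A mode whose relaxation rate $\Gamma_q=\Gamma q(\delta+aq^2)$ is much larger than $T$ carries the entropy $\pi T/3\Gamma_q$ [4,5]. Summing over $(T/a\Gamma)^{1/3}\ll q<q_c$ gives the known law $C\simeq\gamma_1T\ln(1/T)$, with

$$\gamma_1=\frac n{18\pi}\,\overline{(a\Gamma)^{-1}}=\frac{\pi^2}3\int d\mu\,\lambda_{\bf k},\qquad\lambda_{\bf k}=\frac{ng_{\bf k}^2}{12\pi^2a|{\bf v}|}. \tag{8}$$

The second equality follows from Eq. (2) and $\overline{\delta_D({\bf v}\cdot\hat{\bf q})}=1/2|{\bf v}|$.

*Energy relaxation.* Below, $c$ denotes positive constants independent of $T$ and $\tau$. The function $|{\rm Im}\chi|$ is largest at $\delta=0$. There it equals $q_\omega^3q/[a(q^6+q_\omega^6)]$, with $q_\omega=(|\omega|/a\Gamma)^{1/3}$, and

$$\int_0^\infty dq\,q^{1+m}|{\rm Im}\chi|=\frac{\pi\,q_\omega^m}{6a\cos(\pi m/6)},\qquad m=0,1,2. \tag{9}$$

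Define $M_m({\bf k},y)=n\int d\mu'\,gg'q^m|{\rm Im}\chi|$. Near ${\bf k}$ we have $d\mu'\simeq q\,dq\,d\theta/(4\pi^3|{\bf v}|)$. Rescaling $q$ by $T^{1/3}$ and using Eq. (9), we obtain

$$M_m\le c\,(T|y|)^{m/3},\qquad M_0\to\pi\lambda_{\bf k}\quad(T\to0). \tag{10}$$

The limit is uniform in ${\bf k}$, and in $y$ on compact sets excluding $0$. For $\alpha>0$, Eq. (4) gives

$$\int\frac{du'\,|y|^\alpha}{|u-u'|}\le c\,(1+|\xi|)^{1+\alpha},\qquad\iint\frac{du\,du'\,|y|^\alpha}{|u-u'|}=\int_0^\infty\frac{y^{1+\alpha}\,dy}{\sinh^2(y/2)}. \tag{11}$$

Every power of $\xi$ has finite norm.

The limit of $M_0$ does not depend on the energy transfer. The energy dependence of $\varphi$ is therefore governed by the operator

$$KP(u)=\frac12\int_{-1}^1\frac{P(u)-P(u')}{|u-u'|}\,du'. \tag{12}$$

Dividing $u^j-u'^j$ by $u-u'$ and integrating gives $Ku^j=H_ju^j+$ lower powers, where $H_j=1+\frac12+\dots+\frac1j$ and $H_0=0$. Since $K$ is also symmetric, its eigenfunctions are the Legendre polynomials:

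$$KP_j=H_jP_j. \tag{13}$$

This identity is due to Tuck, who met the operator in the theory of slender bodies [18]. Legendre polynomials also diagonalize a different collision operator, for one-dimensional fermions, after a Fourier transformation [19].

Now let $\varphi=A({\bf k})P_j(u)$ with $A$ smooth and odd. By (a) and (b),

$$\varphi-\varphi'+\Phi=A({\bf k})[P_j(u)-P_j(u')]+O(q).$$

In the first term, $[P_j(u)-P_j(u')]/|u-u'|$ is bounded, so dominated convergence allows us to replace $M_0$ by $\pi\lambda_{\bf k}$. The second term contributes $O(T^{4/3})$ in norm, by Eqs. (10) and (11). Thus, for each $j$,

$$\big\|\mathcal L(AP_j)-2\pi\lambda_{\bf k}TH_j\,AP_j\big\|\le o(T)\,\max(|A|+|\nabla A|). \tag{14}$$

*Momentum relaxation.* The mode $j=0$ carries the electric current. Since $H_0=0$, it has to be treated at the next order.

Let $\psi({\bf k})$ be smooth and independent of energy. Let $\theta$ label the unit tangent vectors ${\bf e}$ at ${\bf k}$. We locate ${\bf k}'$ on the normal section through ${\bf e}$ by its signed chord length $q$, so that $(\theta+\pi,q)$ and $(\theta,-q)$ are the same point. Then $d\mu'=J|q|\,dq\,d\theta$ with $J$ smooth.

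Because the curvature is positive, the surface gradient of ${\bf v}\cdot\hat{\bf q}$ does not vanish on the shadow curves. The curves on which both ${\bf k}$ and ${\bf k}+{\bf q}$ lie on the Fermi surface are therefore smooth deformations of them. It follows that

$$\psi'-\psi-\Phi=q\,Y({\bf k},\theta,q),\qquad Y({\bf k},\theta,0)={\bf e}\cdot\nabla\psi-\langle{\bf e}\cdot\nabla\psi\rangle_{\bf e},$$

with $Y$ smooth. The function $W=gg'JY|{\rm Im}\chi|$ obeys $W(\theta+\pi,q)=-W(\theta,-q)$, so Eq. (5) becomes

$$\mathcal L\psi=-\frac{nT}2\int\frac{du'}{|u-u'|}\int_0^{2\pi}d\theta\int_0^{q_c}dq\,q^2\,[W(\theta,q)-W(\theta,-q)]. \tag{15}$$

The factor $|{\rm Im}\chi|$ depends on the sign of $q$ only through the chord direction in $\Gamma(\hat{\bf q})$, and $|\Gamma\partial_\Gamma{\rm Im}\chi|\le|{\rm Im}\chi|$. The bracket is therefore bounded by $cq|{\rm Im}\chi|$, and its leading term comes from differentiating smooth factors at $q=0$.

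We rescale $q$ by $|\omega|^{1/3}$ and apply dominated convergence, using Eq. (9) with $m=2$ and Eq. (11). The momentum integral tends to $|\omega|^{2/3}$ times a function of ${\bf k}$. Hence, in norm,

$$T^{-5/3}\mathcal L\psi\to b(\xi)\,\mathcal D\psi({\bf k}),\qquad b(\xi)\propto\int\frac{du'\,|y|^{2/3}}{|u-u'|}, \tag{16}$$

where $\mathcal D$ is a linear operator on the Fermi surface. The function $b$ is even and has finite norm. We normalize it so that $b=1+\sum_{j=2,4,\dots}b_jP_j(u)$.

To identify $\mathcal D$, we take the same limit in Eq. (6):

$$Q[\psi]\simeq\frac{nT}4\int d\mu\int d\theta\,\frac{g^2Y^2}{4\pi^3|{\bf v}|}\;\frac\pi{3a}\Big(\frac T{a\Gamma}\Big)^{2/3}4I.$$

Here $4I$ is the last integral in Eq. (11) for $\alpha=2/3$, so that $I=\Gamma_E(8/3)\zeta(5/3)\approx3.195$, with $\Gamma_E$ the Euler function. We write $d\theta/|{\bf v}|=d\Omega_{\hat{\bf q}}\,\delta_D({\bf v}\cdot\hat{\bf q})$ and use Eq. (2). The quadratic form of $\mathcal D$ is then

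$$D[\psi]=(\psi,\mathcal D\psi)=\frac{nI}{3\pi^2}\;\overline{(a\Gamma)^{-5/3}\,{\rm Var}_{\hat{\bf q}}(\hat{\bf q}\cdot\nabla\psi)}. \tag{17}$$

The variance is a mean square minus a squared mean. The mean square gives a second-order elliptic operator. It describes diffusion on the Fermi surface, as for phonon scattering [20]. The squared mean describes the drag.

The drag term is of lower order. To see this, label the points of each sheet by their normals, so that the shadow curves become great circles. Then $\langle\hat{\bf q}\cdot\nabla\psi\rangle_{\hat{\bf q}}$ consists of great-circle (Funk) transforms of $\nabla\psi$, multiplied before and after by smooth functions. This transform multiplies a spherical harmonic of degree $l$ by $2\pi P_l(0)=O(l^{-1/2})$, so it gains half a derivative. The drag term contains two gradients and two such transforms, and is therefore of first order.

Standard elliptic theory now applies. The operator $\eta\mathcal D$ has discrete eigenvalues $d_\alpha\ge0$ and smooth eigenfunctions $\psi_\alpha$, orthonormal with the weight $d\mu/\eta$. For $s>0$, the equation $(1+s\eta\mathcal D)\psi=\psi_0$ has a smooth solution whenever $\psi_0$ is smooth.

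*Resistivity.* Put $s=\tau T^{5/3}$, $\psi_0=\eta v_x$ and $\sigma_0=e^2\int d\mu\,\tau_{\bf k}v_x^2$. Substituting $\varphi=\tau\psi$ in Eq. (7) and completing the square gives

$$\sigma_0-\sigma=e^2\tau s\,G_T(s),\qquad G_T=\min_\psi F_T[\psi],\qquad F_T[\psi]=\frac1s\Big\|\frac{\psi-\psi_0}{\sqrt\eta}\Big\|^2+\frac{Q[\psi]}{T^{5/3}}. \tag{18}$$

Let $G(s)$ be the corresponding minimum over energy-independent functions, with $D$ in place of $T^{-5/3}Q$. Its minimizer $\psi$ solves $(1+s\eta\mathcal D)\psi=\psi_0$ and is smooth and odd. We show that $G_T\to G$.

For any trial function $\psi_T$, define the residual $r=(\psi_T-\psi_0)/(s\eta)+T^{-5/3}\mathcal L\psi_T$. Expanding $F_T$ about $\psi_T$ and using $Q\ge0$, we find

$$F_T[\psi_T]-s\,(r,\eta r)\le G_T\le F_T[\psi_T].$$

The choice $\psi_T=\psi$ leaves the residual $(b-1)\mathcal D\psi$, which does not vanish. We remove it with the spectrum (13), by taking

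$$\psi_T=\psi-T^{2/3}\,\frac{\mathcal D\psi}{2\pi\lambda_{\bf k}}\sum_{j=2,4,\dots}^{j_0}\frac{b_j}{H_j}P_j(u).$$

As $T\to0$ at fixed $s$ and $j_0$, Eqs. (14) and (16) give $F_T[\psi_T]\to G(s)$ and $r\to\mathcal D\psi\sum_{j>j_0}b_jP_j$. The norm of this tail tends to zero as $j_0\to\infty$. Hence $G_T(s)\to G(s)$ for each $s>0$.

The convergence is uniform on $0<s\le s_0$, for any finite $s_0$. Indeed, each $G_T$ is nonincreasing in $s$, the eigenfunction expansion shows that $G$ is continuous on $[0,s_0]$, and $G_T\le T^{-5/3}Q[\psi_0]\to D[\psi_0]=G(0)$.

We have obtained our main result:

$$\sigma(T)\simeq e^2\max_{\psi({\bf k})}\Big\{\int d\mu\Big(2v_x\psi-\frac{\psi^2}{\tau_{\bf k}}\Big)-T^{5/3}D[\psi]\Big\}, \tag{19}$$

or equivalently

$$\frac{\rho_0}{\rho(T)}\simeq\sum_\alpha\frac{w_\alpha}{1+d_\alpha\tau T^{5/3}},\qquad w_\alpha=\frac{(\int d\mu\,v_x\psi_\alpha)^2}{\int d\mu\,\eta v_x^2},\qquad\sum_\alpha w_\alpha=1. \tag{20}$$

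The error in $\sigma$ is $o(\tau^2T^{5/3})$, uniformly for $s\le s_0$. Thus $\Delta\rho$ itself is given with vanishing relative error whenever $D[\psi_0]\ne0$, whether it is small or large compared with $\rho_0$. For $s\ll1$,

$$\Delta\rho=A\,T^{5/3},\qquad A=e^2\rho_0^2\,D[\tau_{\bf k}v_x]. \tag{21}$$

*Zero modes.* Suppose that $D[\psi]=0$. Then $\hat{\bf q}\cdot\nabla\psi$ has a single value on all shadow curves of $\hat{\bf q}$. In other words, ${\bf q}\cdot\nabla\psi({\bf k})=f({\bf q})$ for every ${\bf q}$ tangent at ${\bf k}$.

Every plane through the origin is parallel to some tangent plane, so $f$ is linear on every such plane. Any two vectors lie in one of these planes, so $f$ is linear: $f={\bf p}\cdot{\bf q}$. The zero modes are therefore exactly $\psi={\bf p}\cdot{\bf k}+c_i$, with one vector ${\bf p}$ common to all sheets $i$.

It follows that **$A=0$ if and only if $\tau_{\bf k}v_x={\bf p}\cdot{\bf k}+c_i$ on every sheet.** If $A$ vanishes along all three axes, then $\tau_{\bf k}{\bf v}=\mathsf M{\bf k}+{\bf c}_i$ for a single matrix $\mathsf M$. The form $(\mathsf M{\bf k}+{\bf c}_i)\cdot d{\bf k}$ then vanishes on each sheet. So does its exterior derivative, which forces $\mathsf M$ to be symmetric. The sheets are thus similar, equally oriented ellipsoids with carriers of one sign. Every other Fermi surface in our class has a $T^{5/3}$ term along some axis.

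The zero modes also determine the behavior of Eq. (20) at large $s$. Their overlap with the current is $\int d\mu\,v_x\psi=p_x(N_e-N_h)$, where $N_e$ and $N_h$ are the electron and hole densities. If $N_e\ne N_h$, the resistivity saturates, as found in Ref. [7]. If $N_e=N_h$, the zero modes have no weight, and

$$\rho\simeq\frac{T^{5/3}}{e^2\,(v_x,\mathcal D^{-1}v_x)},$$

independently of the impurities.

*Relation to the specific heat.* Consider spherical sheets, with $g$, $|{\bf v}|$ and $\tau_{\bf k}$ constant on each. By rotational symmetry, the solution is $\psi=U_ik_x$, with ${\bf k}$ measured from the center of sheet $i$. Let $z_i$ be the fraction of $\gamma_1$ contributed by that sheet. By Eq. (8), it is also the sheet's weight in Eq. (2). Eliminating $a\Gamma$ between Eqs. (8) and (17), we find

$$T^{5/3}D=R\sum_iz_i\Big(U_i-\sum_lz_lU_l\Big)^2,\qquad R=\frac{2I}\pi\Big(\frac{18\pi}n\Big)^{2/3}(\gamma_1T)^{5/3}. \tag{22}$$

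For one electron sheet and one hole sheet of equal density, both the driving term $2N_e(U_1-U_2)$ and the collision term $Rz_1z_2(U_1-U_2)^2$ depend only on $U_1-U_2$. Equation (19) then gives $\Delta\rho=z_1z_2R/(e^2N_e^2)$ for all $s$. For $n=3$, in ordinary units,

$$\Delta\rho\simeq14.4\,z_1z_2\,\frac{\hbar}{e^2N_e^2}\Big(\frac{\gamma_1T}{k_B}\Big)^{5/3},\qquad z_1z_2\le\frac14, \tag{23}$$

with $\gamma_1$ taken per unit volume. This is a quantum critical counterpart of the Kadowaki–Woods relation [21]. The couplings, velocities and stiffness enter only through $\gamma_1$ and $z_1z_2$, and the impurities drop out.

*Thermal conductivity.* Here $\varphi$ is odd in both $\xi$ and ${\bf k}$, so $\Phi=0$. To include the clean limit, we first prove that $Q[\varphi]\ge cT\|\varphi\|^2$ for such functions.

For $\xi,\xi'>0$, let $w_-$ and $w_+$ be the weights in Eq. (6), per unit $d\xi\,d\xi'$, of the transitions $\xi\to\xi'$ and $\xi\to-\xi'$. The ratio $|{\rm Im}\chi|/|\sinh(y/2)|$ decreases with $|y|$, so $w_-\ge w_+$. Folding Eq. (6) onto positive energies gives the integrand

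$$w_-(\varphi-\varphi')^2+w_+(\varphi+\varphi')^2=(w_--w_+)(\varphi-\varphi')^2+2w_+(\varphi^2+\varphi'^2).$$

We now use the ground-state (Barta) inequality, valid for any positive $h$ and $h'$:

$$(\varphi-\varphi')^2\ge\varphi^2\Big(1-\frac{h'}h\Big)+\varphi'^2\Big(1-\frac h{h'}\Big).$$

With $h=\sinh(\xi/2)$ it gives $Q[\varphi]\ge(\varphi,V\varphi)$. Here $V=\mathcal L_0h/h$, and $\mathcal L_0$ is the operator (5) without $\Phi$. Adding the transitions $\pm y$ by means of Eq. (4), we obtain

$$V=T\int_0^\infty dy\,M_0\,\frac{\tanh(y/4)\cosh^2(\xi/2)}{\cosh^2(\xi/2)+\sinh^2(y/2)}\ge T\int_1^2dy\,M_0\,\frac{\tanh(y/4)}{\cosh^2(y/2)}\ge cT. \tag{24}$$

The last step follows from Eq. (10) at low enough $T$.

The driving term has the expansion

$$\xi=2\,{\rm artanh}\,u=\sum_{j\ \rm odd}\xi_jP_j(u),\qquad\xi_j=\frac{2(2j+1)}{j(j+1)}. \tag{25}$$

In Eq. (7) we take the trial function

$$\varphi=v_x\sum_{j\ {\rm odd},\ j\le j_0}\frac{\xi_jP_j(u)}{\tau_{\bf k}^{-1}+2\pi\lambda_{\bf k}TH_j}.$$

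Let $\nu=\tau^{-1}+T$. The coefficients in $\varphi$ and their gradients are $O(1/\nu)$. By Eq. (14), the residual $r=\xi v_x-\varphi/\tau_{\bf k}-\mathcal L\varphi$ equals $v_x$ times the tail of the series (25), plus a term of norm $o(1)$, uniformly in $\tau$.

The functional in Eq. (7) takes the value $(\xi v_x,\varphi)+(\varphi,r)$ at this trial function. By Eq. (24), its maximum exceeds this value by at most $c\|r\|^2/\nu$. Both $(\varphi,r)$ and this excess are small compared with $(\xi v_x,\varphi)$, which is of order $1/\nu$. Letting $T\to0$ and then $j_0\to\infty$, we find

$$\kappa\simeq4T\int d\mu\,v_x^2\sum_{j\ \rm odd}\frac{j^{-2}-(j+1)^{-2}}{\tau_{\bf k}^{-1}+2\pi\lambda_{\bf k}TH_j}. \tag{26}$$

The relative error vanishes as $T\to0$, uniformly for $0<\tau\le\infty$.

The numerators sum to $\pi^2/12$, which gives the Wiedemann–Franz law for $\tau T\to0$. For constant $\lambda$ and $\tau_{\bf k}=\tau$, the Lorenz ratio $L=\kappa\rho/T$ is

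$$\frac L{L_0}\simeq\frac{\rho(T)}{\rho_0}\,\frac{12}{\pi^2}\sum_{j\ \rm odd}\frac{j^{-2}-(j+1)^{-2}}{1+2\pi\lambda\tau TH_j},\qquad L_0=\frac{\pi^2}{3e^2}. \tag{27}$$

For $\tau T\to\infty$, the thermal conductivity tends to a constant:

$$\kappa=\frac{2Z}\pi\int d\mu\,\frac{v_x^2}{\lambda_{\bf k}},\qquad Z=\sum_{j\ \rm odd}\frac{j^{-2}-(j+1)^{-2}}{H_j}\approx0.786. \tag{28}$$

We average Eq. (28) over the three axes and multiply by Eq. (8). The Cauchy–Schwarz inequality and $\int d\mu\,|{\bf v}|=S_F/4\pi^3$ then give

$$\kappa_{\rm av}\,\gamma_1\ge\frac Z{72\pi^5}\,\frac{k_B^3}\hbar\,S_F^2, \tag{29}$$

where $S_F$ is the total area of the Fermi surface. Equality holds exactly when $\lambda_{\bf k}/|{\bf v}|$ is constant, for example on a single isotropic sheet.

As a check, consider the usual trial function $\varphi\propto\xi v_x$. It replaces $H_j$ by its weighted mean, which the Euler sum $\sum_j(-1)^{j+1}H_j/j^2=5\zeta(3)/8$ shows to be $9\zeta(3)/\pi^2$. Equation (42) of Ref. [14], derived for transverse photon exchange, reads $2K\Psi=\xi$ in our notation. This mean reproduces the variational solution given there, $\Psi=\pi^2\xi/18\zeta(3)$. The exact solution is $\Psi=\sum_j\xi_jP_j/2H_j$, and it raises the conductivity by the factor $108\,\zeta(3)Z/\pi^4\approx1.047$. The numerical solution in Ref. [14] gave a factor close to one.

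## IV. Conclusion

We have solved the kinetic equation at the three-dimensional ferromagnetic QCP in the low-temperature limit. Energy relaxation is governed by the eigenvalues $2\pi\lambda_{\bf k}TH_j$, and momentum relaxation by the operator (17), at order $T^{5/3}$. The exponents were known. What we add is the exact spectrum, the complete scaling functions (20) and (26), the criterion for the $T^{5/3}$ term, and the relations (23) and (29) between transport and the specific heat.

The $T^{5/3}$ law of Ref. [6] is recovered for a single sphere if the fluctuations are held in equilibrium. Our derivation then applies with the variance in Eq. (17) replaced by the mean square, and it supplies the missing amplitude, $\Delta\rho=R/(e^2N_e^2)$. With drag, that amplitude is zero, in agreement with Ref. [7]. The first-order result and the saturation value of Ref. [7] are the two ends of Eq. (20).

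The scope of these results is limited in several ways. We assume the propagator (1), whereas in clean ferromagnets nonanalytic corrections are expected to modify it at the lowest temperatures and can make the transition first order [22]. The kinetic equation requires a mean free path long compared with $(a\Gamma/T)^{1/3}$, and it omits interference corrections [23] and terms of higher order in $T/E_F$. Equation (20) is established for bounded $\tau T^{5/3}$, and its large-$s$ form refers to a limit taken afterwards. We have not estimated the rate of convergence, and noncritical scattering will add a $T^2$ term. Finally, palladium has an open, nonconvex hole sheet, so a quantitative comparison with Ni$_x$Pd$_{1-x}$ would require extending the derivation to such surfaces.
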